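# Least-action charge-breaking bubbles and walls in the Σ(36) three-Higgs-doublet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Ivanov found numerically that the deepest saddle point of the Σ(36) three-Higgs-doublet potential can break electric charge, and argued heuristically that bubble walls between neutral vacua then break it too. We treat the tunneling problem analytically, with no ansatz for the scalar or gauge fields. With diagonal soft terms, the least-action bubble leaving a single-doublet vacuum can be forced to break charge if and only if $\lambda_3>\lambda_2/2$. In an explicit parameter region this bubble is exactly a two-field solution that breaks charge at every point. A lower bound on the action shows that both published benchmark models stay trapped in the false vacuum, and we give a third that nucleates. For the exact symmetry we obtain all extrema in closed form. We prove that the lightest wall breaks charge at the published couplings, but that it stays neutral in a finite range where the deepest saddle point is already charge breaking.

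## I. Introduction

### A. Charge breaking between neutral vacua

The fields inside a wall separating two neutral vacua need not be neutral. In the two-Higgs-doublet model (2HDM) this was seen in simulations [2] and studied further in [3,4]. The walls of the $\mathbb Z_2$-symmetric 2HDM have since been classified [5].

Yang and Ivanov [1] considered the three-Higgs-doublet model (3HDM) with the symmetry group Σ(36) [6]. A random search gave them 69 or 78 extrema, and for large enough $\lambda_3/\lambda_2$ the deepest saddle point broke charge. They proposed, as a qualitative rule, that tunneling passes through this saddle point, and illustrated the rule with two thermal benchmark models. They left the least-action trajectory and the nucleation rate open.

Later, Barreto, de Medeiros Varzielas and Zhou [7] computed wall tensions for this symmetry numerically. They used electroweak singlets, so their walls are neutral by construction. We know of no work that determines the least-action bubble in the doublet model.

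### B. Aims of this paper

We replace the saddle-point rule by proofs. Section II sets up the problem, and Section III lists all extrema of the symmetric potential. Section IV contains the main result, the exact tunneling path, and applies it to the benchmarks. Section V treats the walls of the symmetric model, and Section VI collects the conclusions and what remains open. The longer proofs are in the Appendices.

As in [1], we use the tree-level potential with thermal mass corrections. No numerical minimization enters: all decimals are evaluations of explicit expressions.

## II. The model and the tunneling problem

### A. The potential

Let $K_{ij}=\phi_i^\dagger\phi_j$, a positive semidefinite matrix of rank at most two. Write $n_i=K_{ii}$, $N=\operatorname{tr}K$, $(z_1,z_2,z_3)=(K_{23},K_{31},K_{12})$ and $x_i=|z_i|$. The potential of [1] is

$$V=-\sum_i M_in_i+\lambda_1N^2+\lambda_2E+\lambda_3Y(z),\tag{1}$$

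$$E=n_1n_2+n_2n_3+n_3n_1-\sum_i x_i^2,\qquad Y(z)=\sum_{i<j}|z_i-z_j|^2 .$$

Here $E\ge0$, and $E=0$ exactly at neutral points. The symmetry is exact for $M_i=m^2$. In terms of the soft parameters of [1],

$$M_{1,2}=m^2\Big(1\mp\frac{\mu_1}{\sqrt2}+\frac{\mu_2}{\sqrt6}\Big),\qquad M_3=m^2\Big(1-\frac{2\mu_2}{\sqrt6}\Big),$$

but we allow arbitrary real $M_i$.

Put $t=\lambda_3/\lambda_2$ and $\omega=e^{2\pi i/3}$. Outside Section III and Appendix A, all $\lambda_i$ are positive. The symmetric model then has six vacua, forming one Σ(36) orbit [1]. They are the points $B_i$, where only $\phi_i$ is nonzero, and the alignments $C_k\propto(1,\omega^{k-1},\omega^{2k-2})$.

We often use the following consequence of the triangle inequality, with $x_{2,3}=\bar x\pm\delta$:

$$Y(z)\ge Y(x)=2(\bar x-x_1)^2+6\delta^2 .\tag{2}$$

### B. Least-action bubbles and lightest walls

For fields on $\mathbb R^d$ that approach a false vacuum of energy density $V_f$, define

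$$\mathcal T=\int\sum_i|D\phi_i|^2,\qquad \mathcal U=\int(V-V_f).$$

The covariant derivative contains an arbitrary $SU(2)\times U(1)$ gauge field. Following Coleman, Glaser and Martin [8], for $d=3,4$ we set

$$S_d=\inf_{\mathcal U<0}R,\qquad R=\max_{\xi>0}\big(\xi^{d-2}\mathcal T+\xi^d\mathcal U\big).\tag{3}$$

The number $R$ increases strictly with both $\mathcal T$ and $\mathcal U$. For $d=3$ it equals $2\mathcal T^{3/2}/\sqrt{27|\mathcal U|}$. A minimizer, dilated to the maximizing $\xi$, is a *least-action bubble*. The thermal and quantum decay exponents are $S_3/T$ and $S_4$. For a planar wall between degenerate vacua, the tension is $\sigma=\mathcal T+\mathcal U$ with $d=1$.

The field-strength energy is omitted because it is nonnegative and vanishes on the solutions found below. It cannot lower the barrier. Indeed, $S_d>0$ implies $(d-2)\mathcal T+d\,\mathcal U>0$ for small $\mathcal T>0$. Any continuous path from the vacuum to negative action therefore passes a nontrivial zero of this combination, and there $\mathcal T+\mathcal U=R\ge S_d$.

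Gauge fields are controlled by the diamagnetic inequality

$$\big|\nabla|\phi_i|\big|\le|D\phi_i| .\tag{4}$$

We also use one existence result [9,10]. Consider a quartic potential of finitely many real fields that is positive at large fields and has a nondegenerate false vacuum. For $d=3,4$ the infimum (3) is attained, and every minimizer is a spherically symmetric solution of the field equations.

## III. Extrema of the symmetric model

For a unit vector $\psi\in\mathbb C^3$, let $y$ be the value of $Y$ at $K=\psi\psi^\dagger$. The following 39 directions occur, listed with unnormalized representatives. The last column refers to Theorem 1.

| type | $\psi$ | number | $y$ | partner exists for |
|---|---|---|---|---|
| $B,C$ | $(1,0,0),\ (1,1,1)$ | 6 | $0$ | all $t$ |
| $s_+$ | $(1+\sqrt3,1,1)$ | 9 | $(2-\sqrt3)/4$ | $t\notin[t_b,t_c]$ |
| $s_0$ | $(0,1,-1)$ | 9 | $1/2$ | $t\notin[t_c,t_d]$ |
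| $s_-$ | $(1-\sqrt3,1,1)$ | 9 | $(2+\sqrt3)/4$ | $t_a<t<t_d$ |
| $A,A'$ | $(\omega,1,1),\ (\omega^2,1,1)$ | 6 | $1$ | all $t$ |

Here $t_{a,b}=-2\mp4/\sqrt3$ and $t_{c,d}=1\mp1/\sqrt3$. These directions and the four bifurcation values appear in [1]. What is new is the completeness of the list and the closed form of the charge-breaking extrema.

**Theorem 1.** *Let $M_i=m^2>0$, $\lambda_2\lambda_3\ne0$ and $t\ne1/3$, and let the quartic part of $V$ be strictly positive. The nonzero extrema have depth $V=-m^4/4\Lambda$ and are exactly the following.*

1. *The 39 neutral points $K\propto\psi\psi^\dagger$, with $\Lambda=\lambda_1+\lambda_3y$.*
2. *One charge-breaking partner with $K\psi=0$ for each $\psi$, in the range given in the table. It is given by Eq. (A3) and has*

$$\Lambda=\lambda_1+\lambda_2H(y),\qquad H(y)=\frac13-\frac{1-3t}{12\,[1-3t(1-y)]}.\tag{5}$$

*There are thus 78 extrema for $t_a<t<t_b$, 60 at $t=t_c$ and at $t=t_d$, and 69 otherwise. For $\lambda_2,\lambda_3>0$, the deepest saddle point is the neutral point $s_+$ if $t\le t_d\approx1.577$. If $t>t_d$, it is the charge-breaking partner of $s_0$.*

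The proof is in Appendix A. The pairing through the kernel of $K$ is a form of the known duality between critical points on dual varieties [11]. A pairing of neutral and charge-breaking points was also noted in the $A_4$ model [12].

## IV. Charge-breaking bubbles in the softly broken model

### A. The exact tunneling path

Label the doublets so that $B_2$ is the false vacuum and $B_3$ the true one. Define the two-field potential

$$W(f,g)=-M_2f^2-M_3g^2+\lambda_1(f^2+g^2)^2+\lambda_2f^2g^2 .\tag{6}$$

Its point $g=0$, $f^2=M_2/2\lambda_1$ is a nondegenerate false vacuum when

$$0<M_2<M_3<\Big(1+\frac{\lambda_2}{2\lambda_1}\Big)M_2 .\tag{7}$$

**Theorem 2.** *Let $d=3$ or $4$.*

*(a) If $\lambda_3<\lambda_2/2$, every least-action bubble leaving $B_2$ is neutral, for all $M_i$. If $\lambda_3=\lambda_2/2$, any least-action bubble can be replaced by a neutral one with the same action.*

*(b) Assume (7) and one of the conditions*

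$$\text{(i)}\quad \lambda_3>\frac{\lambda_2}{2},\qquad 1-\frac{M_1}{M_3}\ge\frac{\lambda_2\lambda_3}{\lambda_1(2\lambda_3-\lambda_2)};$$

$$\text{(ii)}\quad \lambda_1=\lambda_2,\qquad \lambda_3\ge5\lambda_2,\qquad M_1\le0.66\,M_3 .$$

*Then $S_d$ equals the least action for $W$ and is attained by*

$$\phi_1=0,\qquad \phi_2=\begin{pmatrix}0\\ f(r)\end{pmatrix},\qquad \phi_3=\begin{pmatrix}g(r)\\0\end{pmatrix},\tag{8}$$

*where $(f,g)$ is a least-action bubble for $W$. Every least-action bubble has $\phi_1=0$, $\phi_2^\dagger\phi_3=0$, and $E=f^2g^2>0$ at every point.*

*For $M_2=M_3>0$, the same statements hold for the lightest wall between $B_2$ and $B_3$.*

The value $\lambda_3=\lambda_2/2$ is therefore a sharp threshold: above it, condition (i) holds for all low enough $M_1$.

Condition (ii) includes the couplings $\lambda_1:\lambda_2:\lambda_3=1:1:5$ of [1]. At these couplings $B_1$ is unstable for $M_1<\frac23M_3$. So (ii) covers all metastable $B_2$ in that part of the phase diagram, apart from the thin strip $0.66<M_1/M_3<\frac23$.

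**Proof of (a).** Replace each $\phi_i$ by $(0,|\phi_i|)^T$ and remove the gauge field. By (4), $\mathcal T$ does not increase. The new off-diagonal entries are $\tilde x_i=\sqrt{n_jn_k}\ge x_i$. Since $Y(x)=2\sum x_i^2-2\sum_{i<j}x_ix_j$, Eq. (2) gives

$$Y(\tilde x)-Y(z)\le2\sum_i(\tilde x_i^2-x_i^2)=2E .$$

Hence $V$ decreases pointwise by at least $(\lambda_2-2\lambda_3)E$. ∎

**Proof of (b).** We map an arbitrary configuration to a two-field one without raising either the kinetic or the potential energy density.

*Step 1: the map.* Wherever $N>N_*=M_3/2\lambda_1$, rescale the doublets so that $N=N_*$. This lowers $V$, because $M_i\le M_3$ and $E,Y\ge0$. It also contracts distances in the space of $(|\phi_1|,|\phi_2|,|\phi_3|)$. Next choose $q\in[0,1]$ with $qM_3\ge M_1$ and set

$$f^2=n_2,\qquad g^2=n_3+q\,n_1 .$$

By (4) and the Cauchy–Schwarz inequality, $|\nabla f|^2+|\nabla g|^2\le\sum_i|D\phi_i|^2$. The vacua $B_2$ and $B_3$ are unchanged.

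Direct subtraction gives

$$V-W=(qM_3-M_1)n_1+\lambda_1(1-q)n_1\big[2N-(1-q)n_1\big]+\lambda_2n_1\big[(1-q)n_2+n_3\big]-\lambda_2\sum_i x_i^2+\lambda_3Y .$$

Use $1\ge N/N_*$ in the first term. With $\ell=\lambda_1/\lambda_2$ and any $\Gamma\le2\ell(1-M_1/M_3)$, we get

$$\frac{V-W}{\lambda_2}\ge n_1(\gamma n_1+\alpha n_2+\beta n_3)-\sum_ix_i^2+tY(x),\tag{9}$$

$$\alpha=\Gamma+1-q,\qquad\beta=\Gamma+1,\qquad\gamma=\Gamma-\ell(1-q)^2 .$$

The choices made below give $\alpha,\beta,\gamma>0$.

*Step 2: positivity of $K$.* Put $p=n_1n_2-x_3^2$ and $p'=n_1n_3-x_2^2$. The Schur complement of $n_1$ in $K$ is positive semidefinite, so $|n_1K_{23}-K_{21}K_{13}|^2\le pp'$. For $0\le w\le\sqrt{\alpha\beta}$ it follows that

$$\alpha p+\beta p'\ge2w\sqrt{pp'}\ge2w(x_2x_3-n_1x_1).$$

Also $\gamma n_1^2-2wn_1x_1\ge-w^2x_1^2/\gamma$. With $k=1+w^2/\gamma$, the right side of (9) is therefore at least

$$Q(x)=(\alpha-1)x_3^2+(\beta-1)x_2^2+2wx_2x_3-kx_1^2+tY(x).$$

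Insert $x_{2,3}=\bar x\pm\delta$ and complete the squares in $x_1$ and $\delta$. The form $Q$ is positive definite provided $k<2t$, the last denominator below is positive, and

$$\alpha+\beta-2+2w>\frac{2tk}{2t-k}+\frac{(\beta-\alpha)^2}{6t+\alpha+\beta-2-2w}.\tag{10}$$

In case (i), take $q=1$, $w=0$ and $\Gamma=2t/(2t-1)$. Then (10) reads $1/(2t-1)>1/(6t+2\Gamma-1)$, which is true.

In case (ii) it suffices to treat $t=5$, since $Y\ge0$. Take $q=0.66$, $\Gamma=0.68$ and $w=0.4$. Then $(\alpha,\beta,\gamma)=(1.02,\,1.68,\,0.5644)$ and $k<1.2835$. The left side of (10) is $1.5$, and the right side is below $1.473+0.015$.

Thus $V\ge W$. Equality forces $x=0$, and then (9) forces $n_1=0$.

*Step 3: conclusion.* Steps 1 and 2 show that $S_d$ is at least the two-field action. The latter is attained, and the embedding (8) with zero gauge field preserves $\mathcal T$ and $\mathcal U$. The two actions are therefore equal. The configuration (8) carries no gauge current, so it also solves the gauge field equations.

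For any minimizer, the inequality $V\ge W$ must be an equality everywhere. Hence $n_1=0$ and $z_1=0$, and $(f,g)\ge0$ is a minimizer for $W$.

Each of $f$ and $g$ obeys an equation of the form $\nabla^2u=(\text{bounded function})\,u$. By the strong maximum principle it is either positive everywhere or identically zero. The boundary condition excludes $f\equiv0$, and $\mathcal U<0$ excludes $g\equiv0$.

For walls the argument is the same. The existence of a least-tension wall for $W$ with $M_2=M_3$ and $\lambda_2>0$ is proved in [13]. ∎

### B. Benchmark models

The benchmarks of [1] have $\lambda_1=\lambda_2=\lambda\approx0.129$ and $\lambda_3=5\lambda$. Their thermal masses are $M_i(T)=M_i-c_iT^2$, with $c_1=c_2\approx0.475$ and $c_3\approx0.725$. At $T=0$,

$$M_1:M_2:M_3=0.396:1:1.169\quad(\text{model 1}),\qquad 0.733:1:1.098\quad(\text{model 2}).$$

Both $M_1/M_2$ and $M_3/M_2$ decrease as $T$ rises. The point $B_2$ is metastable below $T_c$, where $T_c^2=4(M_3-M_2)$.

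Theorem 2 applies to model 1 at every $T<T_c$, and confirms that its least-action bubble breaks charge. Model 2 lies just outside condition (ii). In both models, however, the action is too large for any bubble to form.

**Proposition 3.** *Let $\lambda_1=\lambda_2=\lambda$, $\lambda_3\ge5\lambda$, $M_1\le0.74M_2$ and $0<M_2<M_3\le1.17M_2$. Then the decay of $B_2$ obeys*

$$S_3\ge\frac{49}{\lambda}\sqrt{\frac{M_2}{2}},\qquad S_4\ge\frac{680}{\lambda}.$$

The proof is in Appendix B. The hypotheses hold in both models for all $T<T_c$. Moreover $M_2(T)/T^2\ge1/(4\cdot0.169)-0.475>1$ in this range. Hence

$$S_3/T>260,\qquad S_4>5000\qquad\text{for all }T<T_c .\tag{11}$$

Nucleation at the electroweak scale requires $S_3/T\lesssim140$ [14]. Within the potential of [1], both models therefore remain in $B_2$, in the trapped situation discussed in [15]. In particular, neither of the competing bubble types of model 2 nucleates.

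The scenario of [1] is nevertheless realized. Keep the same $\lambda_i$ and $c_i$, and take

$$M_1:M_2:M_3=0.5:1:1.45,\qquad(\mu_1,\mu_2)\approx(0.36,-0.58)\qquad(\text{model 3}).$$

Since $M_2/c_2>M_3/c_3$, the cooling Universe first enters $B_2$. Theorem 2 applies at every $T<T_c$.

To bound the action, measure fields in units of $\sqrt{M_2/2\lambda}$ and lengths in units of $\sqrt{2/M_2}$. Then

$$W-V_f=(f^2+g^2-1)^2+f^2g^2-\Delta g^2,\qquad\Delta=2\Big(\frac{M_3}{M_2}-1\Big).\tag{12}$$

The actions $S_3$ and $S_4$ are now in units of $\sqrt{M_2/2}/\lambda$ and $1/\lambda$.

The trial profile $f=\tanh r$, $g=\operatorname{sech}r$ has

$$\mathcal T=\frac{\pi^3}{3},\qquad\mathcal U=4\pi\Big[\frac{(1-\Delta)\pi^2}{12}-\frac{\pi^2-6}{18}\Big],$$

so $R<16.1$ for $\Delta\ge0.8$. At $T^2=0.8M_2(0)$ we have $M_2(T)=0.62M_2(0)$ and $\Delta>0.8$, which gives $S_3/T<80$. For $M_3(0)=m_h^2/2$ this temperature is about 66 GeV, while $T_c\approx98$ GeV. Model 3 thus crosses the nucleation threshold above 65 GeV, and its least-action bubbles break charge.

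## V. Domain walls in the symmetric model

For exact Σ(36), the wall from $B_1$ to $C_1$ can be sought in the subspace $\phi_2=\phi_3$. That subspace is a $\mathbb Z_2$-symmetric 2HDM of the kind studied in [5]. The next theorem compares walls among all three-doublet configurations joining any two distinct vacua.

**Theorem 4.** *Let $M_i=m^2>0$.*

*(a) If $\lambda_1\ge\lambda_2$ and $\lambda_3\ge5\lambda_2$, some charge-breaking wall is strictly lighter than every neutral wall.*

*(b) If $\lambda_3=4\lambda_1$ and $t\ge2.54$, the same is true.*

*(c) If $\lambda_3=4\lambda_1$ and $t\le t_d^2\approx2.488$, the least tension is*

$$\sigma=\frac43\Big(1-\frac1{\sqrt3}\Big)\sqrt{\lambda_1}\,\Big(\frac{m^2}{2\lambda_1}\Big)^{3/2},$$

*and every wall attaining it is neutral.*

The proof is in Appendix C. Part (a) establishes the charge-breaking wall at the couplings of [1]. Parts (b) and (c) locate its onset on the line $\lambda_3=4\lambda_1$ to about 2%.

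Together with Theorem 1, part (c) shows that **the saddle-point rule fails for $1.577<t\le2.488$** on this line. The deepest saddle point breaks charge there, but the lightest wall does not, because the condensate also costs gradient energy. A similar delay is familiar from the two-field kink of [16].

## VI. Discussion and conclusions

We have obtained the following results.

- All extrema of the Σ(36) 3HDM are known in closed form, for all couplings apart from $\lambda_2\lambda_3=0$ and $\lambda_2=3\lambda_3$.
- Diagonal soft terms can force the least-action bubble leaving a single-doublet vacuum to break charge exactly when $\lambda_3>\lambda_2/2$.
- In the regions of Theorem 2, the tunneling problem for twelve scalar fields and the gauge fields reduces exactly to the two-field potential (6).
- The two benchmarks of [1] are trapped, while model 3 nucleates charge-breaking bubbles.
- A charge-breaking deepest saddle point does not guarantee a charge-breaking wall.

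Some questions remain open. At the couplings of [1], we have not determined the least-action bubble for $M_1>0.66M_3$. This is the central part of the soft-breaking plane, where the vacua $C_k$ compete, and it contains model 2, for which we only bound the action. We have also not treated off-diagonal soft terms. Finally, the full one-loop potential may change the bounds (11).

## Appendix A: Proof of Theorem 1

Let $u=(z_1+z_2+z_3)/3$ and $w_i=z_i-u$. Let $\Pi K$ be the hermitian matrix with zero diagonal and with $w_i$ in place of $z_i$. The map $\Pi$ is an orthogonal projector for the trace form, and

$$Y=\tfrac32\operatorname{tr}(\Pi K)^2,\qquad E=\tfrac12\big(N^2-\operatorname{tr}K^2\big).$$

Hence $dV=\operatorname{tr}(G\,dK)$, where

$$G=\big[(2\lambda_1+\lambda_2)N-m^2\big]\mathbb 1-\lambda_2K+3\lambda_3\Pi K .\tag{A1}$$

Stationarity with respect to the doublets means $GK=0$. Its trace gives $N=m^2/2\Lambda$, where $\Lambda N^2$ is the quartic part of $V$. So $V=-m^4/4\Lambda$.

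**Neutral points.** Let $K=N\psi\psi^\dagger$ and $Z=\Pi(\psi\psi^\dagger)$. Apart from fixing $N$, the condition is $Z\psi\propto\psi$. Equivalently, $[\psi\psi^\dagger-Z,Z]=0$. In components, with $n_i,u,w_i$ evaluated on $\psi\psi^\dagger$, this reads

$$\operatorname{Im}\big[\bar u(w_2-w_3)\big]=0,\qquad(n_2-n_3)w_1=\bar u(\bar w_3-\bar w_2),\tag{A2}$$

together with the cyclic permutations.

Suppose $u=0$. If all $z_i$ vanish, we get the three points $B$. Otherwise at least two $z_i$ are nonzero, so all $n_i$ are equal. The $z_i$ then have equal moduli, zero sum and positive product. This gives the six points $A,A'$.

Suppose $u\ne0$. Then all $z_i/u$ are real, and we claim that $u^3$ is real. If no $z_i$ vanishes, this follows from $z_1z_2z_3>0$. Otherwise, say, $\psi_1=0$, and (A2) gives $-n_3u=3\bar u^2$, with the same conclusion.

The symmetry $\operatorname{diag}(1,\omega,\omega^2)$ multiplies all $z_i$ by a common primitive cube root of unity. Exactly one of the three images of $\psi$ therefore has real $u$, and that image can be taken real. With $e_1=\sum\psi_i$ and $e_3=\psi_1\psi_2\psi_3$, Eq. (A2) becomes

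$$(\psi_2-\psi_3)\big[e_1(z_1-u)-e_3\big]=0$$

and its cyclic permutations.

If the three components are distinct, the $z_i$ are not all equal. Then $e_1=e_3=0$, which is $s_0$. If $\psi\propto(x,1,1)$, the condition is $(x-1)(x^2-2x-2)=0$. There are thus ten real solutions with $u\neq0$, and the total is $9+3\cdot10=39$.

**Charge-breaking points.** Let $K$ have rank two and unit kernel vector $\psi$. Then $G=\zeta\psi\psi^\dagger$. Here $\zeta\ne0$, since otherwise (A1) forces $K\propto\mathbb 1$.

Projecting (A1) with $\Pi$ and $1-\Pi$ gives

$$K=\text{const}\cdot\mathbb 1-\frac{\zeta}{\lambda_2}\Big(\psi\psi^\dagger+\frac{3\lambda_3}{\lambda_2-3\lambda_3}Z\Big).$$

The condition $K\psi=0$ again requires $Z\psi\propto\psi$, so $\psi$ is one of the 39 directions. The eigenvalue is $\psi^\dagger Z\psi=\operatorname{tr}Z^2=2y/3$. Therefore

$$K=\frac{\zeta}{\lambda_2(\lambda_2-3\lambda_3)}\Big[(\lambda_2-3\lambda_3)(\mathbb 1-\psi\psi^\dagger)+\lambda_3(2y\,\mathbb 1-3Z)\Big].\tag{A3}$$

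From $\operatorname{tr}Z=0$ and $\operatorname{tr}Z^2=2y/3$, the other two eigenvalues of $3Z$ are $-y\pm\sqrt{3y(1-y)}$. On $\psi^\perp$, the bracket in (A3) thus has eigenvalues $\lambda_2\nu_\pm$, where

$$\nu_\pm=1-t\Big[3(1-y)\pm\sqrt{3y(1-y)}\Big].$$

The matrix $K$ can be made positive semidefinite of rank two exactly when $\nu_+\nu_->0$. Inserting the five values of $y$ gives the last column of the table. The remaining equation, $\operatorname{tr}G=\zeta$, fixes the normalization and yields (5).

**The deepest saddle point.** Let $\lambda_2,\lambda_3>0$ and $y_+=(2-\sqrt3)/4$. The best neutral candidate is $s_+$, with $\Lambda=\lambda_1+\lambda_2ty_+$. For $t\le t_d$ we have $ty_+<0.11$.

If $\nu_\pm>0$, Eq. (5) gives $H\ge1/4$. The case $\nu_\pm<0$ occurs only in three situations:

- For $y=0$, $H=1/4$.
- For $y=y_+$ and $t>t_c$, $H$ increases with $t$ from a value above $0.21$.
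- For $y=1/2$ and $t>t_d$, $H=(t-1)/(6t-4)<1/6$.

In the last situation,

$$ty_+-H=\frac{6y_+(t-t_d)^2}{6t-4}>0 .$$

This proves the ordering. Both competing points lie in the subspace $\phi_2=\phi_3$. They are unstable against switching on the variable $b$ of Appendix C at fixed $N$, so they are saddle points. ∎

## Appendix B: Proof of Proposition 3

The argument is an isoperimetric estimate, related in spirit to the lower bounds of [17].

Raising $M_3$ to $1.17M_2$ lowers $V$ and leaves $V_f$ unchanged. Condition (ii) of Theorem 2 then holds, so it suffices to treat (12) with $\Delta=0.34$. Truncating to $0\le f\le1$ and $0\le g\le\sqrt{1.17}$ lowers both energies.

**Reduction to one field.** Define

$$s=\tfrac12(1-f+g)\in[0,1.041],\qquad A=f+g,\qquad p=4s(1-s),\qquad A_*=\sqrt{1+0.6p}.$$

Then $A_*^2>0.897$ and $|\nabla f|^2+|\nabla g|^2\ge2|\nabla s|^2$. Expanding both sides verifies

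$$(f^2+g^2-1)^2+f^2g^2=\frac{p^2}{5}+\frac5{16}\big(A^2-A_*^2\big)^2 .$$

With $\epsilon=\max(A-A_*,0)$, the last term is at least $1.12\,\epsilon^2$. Since $A_*\le1+0.3p$, we also have $0\le g\le s(1.6-0.6s)+\epsilon/2$. Minimizing over $\epsilon$ gives

$$W-V_f\ge3.2s^2(1-s)^2-0.37s^2(1.6-0.6s)^2\ge s^2(2.25-5.69s+3.066s^2).$$

**A pointwise inequality.** Let $h(s)=(3/\sqrt2)\,s^2(1-0.6s)$, which lies in $[0,1)$. Then

$$\tfrac18h'(s)^2-(W-V_f)\le s^3(1.64-1.2435s).$$

Convexity gives $(1-0.6s)^{3/2}\ge0.944-0.72s$. So on $[0,1.041]$,

$$0.58\,h^{3/2}\ge1.79\,s^3(0.944-0.72s)\ge s^3(1.64-1.2435s).$$

Now use $2|\nabla s|^2+h'^2/8\ge|\nabla h|$ and $h^{3/2}\le h^{4/3}$. For $d=3,4$ we obtain

$$\mathcal T+\mathcal U\ge\int|\nabla h|-0.58\int h^{d/(d-1)} .$$

**Integration.** Let $\Omega_d$ be the volume of the unit ball, and define $\rho$ by $\int h^{d/(d-1)}=\Omega_d\rho^d$. The sharp $L^1$ Sobolev inequality [18] states that $\int|\nabla h|\ge d\,\Omega_d\rho^{d-1}$. Under dilations, $\rho$ takes all positive values. Hence

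$$R\ge\max_\rho\,\Omega_d\big(d\rho^{d-1}-0.58\rho^d\big)=\Omega_d\Big(\frac{d-1}{0.58}\Big)^{d-1}.$$

This exceeds 49 for $d=3$ and 680 for $d=4$. ∎

## Appendix C: Proof of Theorem 4

Use units with $m^2/2\lambda_1=1$, and shift the potential so that $V=\lambda_1(N-1)^2+\lambda_2E+\lambda_3Y$. Put

$$c=\frac1{\sqrt3},\qquad a_0^2=\frac{1+c}{2},\qquad b_0^2=\frac{1-c}{2},\qquad a_0^2b_0^2=\frac16 .$$

### 1. Cells around the vacua

Let $n_\perp=n_2+n_3$ and $v^2=x_2^2+x_3^2$. Define the cell of $B_1$ by $n_1-n_\perp>\sqrt2\,v$.

In this cell, the overlap $\psi^\dagger K\psi$ with $B_2$ or $B_3$ is at most $n_\perp$. The overlap with any $C_k$ is at most $(n_1+2n_\perp+2\sqrt2v)/3$. Both are smaller than $n_1$, so the six cells obtained by symmetry are disjoint. Every wall therefore contains two disjoint pieces, each joining a vacuum to the boundary of its cell.

Write the real matrix $\hat K=\begin{pmatrix}n_1&v\\v&n_\perp\end{pmatrix}$ in the orthonormal basis $(a_0,b_0)$, $(b_0,-a_0)$ as $\begin{pmatrix}a^2&ab\\ab&b^2+\eta^2\end{pmatrix}$. Explicitly,

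$$a^2=a_0^2n_1+b_0^2n_\perp+2a_0b_0v,\qquad ab=a_0b_0(n_1-n_\perp-\sqrt2v),\qquad a^2\eta^2=n_1n_\perp-v^2\le E .$$

The vacuum is $(a,b,\eta)=(a_0,b_0,0)$, and $b=0$ on the boundary of the cell. Inside the cell, $a>0$ and $b^2+\eta^2\le a^2\le n_1+v$. A point of the cell is neutral exactly when $\eta=0$.

### 2. A lower bound on the potential

Define

$$L=2b_0^2a^2-2a_0^2(b^2+\eta^2)=2c\,(\sqrt2v-n_\perp).$$

Equation (2) and the triangle inequality give $v-\sqrt2x_1\le\sqrt Y$. Since $x_1\le n_\perp/2$, we get $Y\ge\frac38L^2$ when $L\ge0$.

When $L<0$,

$$(n_\perp-\sqrt2v)\,a^2\le(n_\perp-\sqrt2v)(n_1+v)\le n_1n_\perp-v^2 ,$$

so $|L|\le2c\,\eta^2$. In both cases,

$$V\ge\lambda_1(N-1)^2+\tfrac38\lambda_3L^2+\lambda_2a^2\eta^2-\tfrac12\lambda_3\eta^4 .\tag{C1}$$

### 3. A Bogomolny bound

Let

$$\Psi=\sqrt{\lambda_e}\Big(b_0^2b-\frac{b^3}{3}-\frac{b\eta^2}{2}\Big),\qquad\frac1{\lambda_e}=\frac{b_0^4}{\lambda_1}+\frac2{3\lambda_3}.$$

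This is a smooth function of $\hat K$ in the cell. Write $d\Psi=\operatorname{tr}(P\,d\hat K)$ with $P$ real symmetric.

At a given point of the wall, rotate $(\phi_2,\phi_3)$ by a constant unitary matrix into $(\chi,\tilde\chi)$, with $\phi_1^\dagger\chi=v$ and $\phi_1^\dagger\tilde\chi=0$. Almost everywhere along the wall,

$$\Psi'=2\operatorname{Re}\Big[(P_{11}\phi_1+P_{12}\chi)^\dagger D\phi_1+(P_{12}\phi_1+P_{22}\chi)^\dagger D\chi+P_{22}\tilde\chi^\dagger D\tilde\chi\Big].$$

The squared norms of the three coefficients sum to $\operatorname{tr}(P^2\hat K)-P_{12}^2|\tilde\chi|^2$. Hence $\Psi'^2\le J\sum_i|D\phi_i|^2$, where $J=4\operatorname{tr}(P^2\hat K)$.

The quantity $J$ is the squared gradient of $\Psi$ as a function of two real planar vectors with Gram matrix $\hat K$. Evaluating it at the vectors $(a,0)$ and $(b,\eta)$ gives

$$J=\Psi_b^2+\Psi_\eta^2+\frac{(b\Psi_\eta-\eta\Psi_b)^2}{a^2}=\lambda_e\Big\{(b^2+\eta^2-b_0^2)^2+\eta^2\Big[b_0^2-\tfrac34\eta^2+\frac{(b_0^2-\eta^2/2)^2}{a^2}\Big]\Big\}.$$

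Wherever $V\ge J$, the energy density is at least $2|\Psi'|$. Along each piece, $\Psi$ falls from $\frac23\sqrt{\lambda_e}\,b_0^3$ to zero. If $V\ge J$ along both pieces, then

$$\sigma\ge\sigma_0=\tfrac83\sqrt{\lambda_e}\,b_0^3 .\tag{C2}$$

For $\eta=0$ we have $b^2-b_0^2=b_0^2(N-1)-L/2$. Equation (C1) and the Cauchy–Schwarz inequality then give $V\ge J$. So (C2) holds for **every neutral wall**, at all couplings.

### 4. Proof of (c)

Scale to $\lambda_1=1$ and $\lambda_3=4$. Then $\lambda_e=1/b_0^2$, the hypothesis reads $\lambda_2\ge1/a_0^4$, and

$$(N-1)^2+\tfrac32L^2=\frac{(a^2-a_0^2)^2}{a_0^2}+\frac{(b^2+\eta^2-b_0^2)^2}{b_0^2}.$$

Put $X=a^2$ and use $\eta^6/X\le\eta^4$. From (C1),

$$V-J\ge\Big[\frac{(X-a_0^2)^2}{a_0^2}-\Theta\,\eta^2+\frac{\eta^4}{X}\Big]+\Big(\frac1{2b_0^2}-2\Big)\eta^4,$$

$$\Theta=1+\frac{b_0^2}{X}-\frac{X}{a_0^4}=\frac{(a_0^2-X)(X+1/6)}{a_0^4X}.$$

The last coefficient exceeds $0.36$. The square bracket is nonnegative in each of three ranges:

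- For $X\ge a_0^2$, we have $\Theta\le0$.
- For $0.02\le X\le a_0^2$, we have $\Theta\eta^2-\eta^4/X\le X\Theta^2/4$. It suffices that $(X+1/6)^2\le4a_0^6X$. This holds at both endpoints, and hence throughout by convexity.
- For $X<0.02$, we have $\Theta\eta^2\le X\Theta<0.24$, while the first term exceeds $0.74$.

Thus $V-J\ge0.36\,\eta^4$, and (C2) holds for all walls. Equality requires $\eta=0$ on both pieces and no interval between them, so the wall is neutral.

To see that equality is attained, consider the real configurations

$$\phi_1=a_0\Phi+b_0\Phi',\qquad\phi_2=\phi_3=\frac{b_0\Phi-a_0\Phi'}{\sqrt2},\qquad\Phi=O\begin{pmatrix}a\\0\end{pmatrix},\qquad\Phi'=O\begin{pmatrix}b\\\eta\end{pmatrix},\tag{C3}$$

where $O(x)\in SO(2)$ and $x$ is the coordinate across the wall. For these, $V$ equals the first three terms of (C1). The kink $a=a_0$, $b=b_0\tanh(\sqrt{\lambda_1}\,x)$, $\eta=0$, $O=\mathbb 1$ joins $C_1$ to $B_1$ and has tension $\sigma_0$. ∎

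### 5. Proof of (a) and (b)

In (C3), use the profile of [16],

$$a=a_0,\qquad b=b_0\tanh kx,\qquad\eta=\sqrt u\,b_0\operatorname{sech}kx,\qquad0<u\le1 .$$

The optimal choice of $O(x)$ gives the kinetic density $b'^2+\eta'^2-(b\eta'-\eta b')^2/N$. Here $b\eta'-\eta b'=-k\sqrt u\,b_0^2\operatorname{sech}kx$ and $N=1-(1-u)b_0^2\operatorname{sech}^2kx$.

Apply Jensen's inequality to $1/N$ with the weight $\operatorname{sech}^2kx$. With $\lambda_o=\lambda_1+\frac32a_0^4\lambda_3$, this gives

$$\mathcal T\le\tfrac43kb_0^2\,F(u),\qquad F(u)=1+\frac u2-\frac{3b_0^2u/2}{1-\frac23(1-u)b_0^2},$$

$$\mathcal U=\frac{4b_0^4}{3k}\Big[\lambda_o(1-u)^2+\frac{3a_0^2}{2b_0^2}\lambda_2u\Big].$$

Optimize over $k$, and note that $3a_0^2/2b_0^2<5.6$. The trial wall has $\sigma<\sigma_0$ whenever

$$F(u)\big[\lambda_o(1-u)^2+5.6\lambda_2u\big]<\lambda_e .\tag{C4}$$

We have $F(u)\le1+0.184u$ and $F'(0)<0.132$.

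For (b), $\lambda_o=\lambda_e=\lambda_1/b_0^2$, and the two sides of (C4) agree at $u=0$. The slope of the left side there is below $5.6\lambda_2-1.868\lambda_e$. This is negative for $t\ge2.54$, so (C4) holds for small $u$.

For (a), scale to $\lambda_2=1$. Then $\lambda_1\ge1$ and $\lambda_3\ge5$ give $\lambda_e>5.61$. If $\lambda_e>6.64$, take $u=1$. Otherwise the definition of $\lambda_e$ forces $\lambda_1<2.6$ and $\lambda_3<6.3$, so $\lambda_o<8.5$. At $u=1/2$ the left side of (C4) is then below $5.38$.

In both cases the trial wall is lighter than the bound (C2) on all neutral walls. ∎
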